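\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{fact}[equation]{Fact}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\red}{\preceq}

\title{Schur Polynomials are as hard as the Determinant, unless their exponents form few progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaugule, Kumar, Limaye, Mohapatra, She and Srinivasan proved that certain Schur polynomials $s_\lambda(x_1,\ldots,x_n)$ have no small algebraic formulas unless the determinant does. Their theorem needs widely spaced parts and more than $\lambda_1$ variables, and they asked what happens for other partitions.

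We prove a hardness theorem that applies to \emph{every} partition and \emph{every} number of variables. Let $r$ be the least number of arithmetic progressions with a common difference into which the exponent set $\{\lambda_i+n-i\}$ can be split. We show that a small formula for $s_\lambda(x_1,\ldots,x_n)$ yields a small formula, of essentially the same depth, for the determinant of order $r^{\Omega(1)}$. This covers the earlier hard families, all partitions whose consecutive differences take many values, and almost all partitions in an $n\times n$ box.

For constant depth we obtain an unconditional classification, up to a subpolynomial gap. Let $\rho$ be the number of exponents that must be changed to obtain a single progression. Then $s_\lambda$ has constant-depth circuits of polynomial size if $\rho$ is polylogarithmic, and has none if $\rho$ is polynomially large.
\end{abstract}

\section{Introduction}
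This paper is about how the combinatorics of a partition governs the cost of computing its Schur polynomial. We work over $\C$.

\paragraph*{Schur polynomials.}
For a set $S$ of $n$ non-negative integers, the \emph{generalized Vandermonde determinant} is
\[
V_S(x_1,\ldots,x_n)=\det\big(x_i^{a}\big)_{i\in[n],\,a\in S}.
\]
Let $\lambda$ be a partition with at most $n$ parts, padded with zeros. Its \emph{exponent set} is $S=\{\lambda_i+n-i: i\in[n]\}$, and its Schur polynomial is $s_\lambda(x_1,\ldots,x_n)=V_S/V_{\{0,\ldots,n-1\}}$. Every $n$-set is the exponent set of exactly one such partition. We put $N=\lambda_1+n$, so that $S\subseteq[0,N)$.

\paragraph*{Algebraic Complexity of Schur Polynomials.}
Schur polynomials lie in $\mathrm{VBP}$, the class of polynomials with small algebraic branching programs. Some of them, such as the elementary symmetric polynomials, even have small formulas of constant depth. Chaugule et al.~\cite{CKLMSS} showed that others are as hard as the determinant. Precisely, suppose $\lambda$ has $\ell$ non-zero parts and
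\begin{equation}\label{eq:old}
\lambda_i-\lambda_{i+1}\ge \ell-1\ \ (i<\ell),\qquad \lambda_\ell\ge\ell,\qquad n\ge\lambda_1+\ell .
\end{equation}
Then a formula of size $s$ and depth $\Delta$ for $s_\lambda$ gives a formula of size $\poly(s)$ and depth $\Delta+O(1)$ for the $\ell\times\ell$ determinant $\Det_\ell$. They also noted that $s_\lambda$ is easy when $S$ is an arithmetic progression, and posed the classification of all $\lambda$ as an open problem.

We measure how far $S$ is from the easy case in two ways.

\begin{definition}
For $D\ge1$ let $r_D(S)=|\{a\in S: a-D\notin S\}|$. This is the least number of arithmetic progressions of difference $D$ that partition $S$. Put
\[
r(S)=\min_{D\ge 1} r_D(S),\qquad \rho(S)=\min_P|S\setminus P|,
\]
where $P$ ranges over the arithmetic progressions of $|S|$ integers.
\end{definition}

Note that $r(S)\le 2\rho(S)+1$. Our main result replaces all three conditions in \eqref{eq:old} by the single requirement that $r(S)$ be large.

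\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\lambda$ be any partition with at most $n$ parts, let $S$ be its exponent set, and let $k\ge2$ satisfy $r(S)\ge k^C$. If $s_\lambda(x_1,\ldots,x_n)$ has a formula of size $s$ and depth $\Delta$, then $\Det_k$ has a formula of size $\poly(s)$ and depth $\Delta+O(1)$.
\end{theorem}

The hypothesis is easy to check (Observation~\ref{obs:examples}). Under \eqref{eq:old} we have $r(S)\ge\ell$, and this stays true with only $2\ell$ variables. If the differences $\lambda_i-\lambda_{i+1}$ take $g$ distinct values, then $r(S)\ge g/3$, whatever $n$ is. For instance, $\det(x_i^{j^2})_{i,j\in[n]}$ is as hard as the general determinant. Finally, almost every partition in the $n\times n$ box has $r(S)=\Omega(n/\log n)$ in $n$ variables.

Our second result locates the boundary of constant-depth computation. The \emph{continuant} $K_k(z_1,\ldots,z_k)$ is the determinant of the tridiagonal matrix with the $z_i$ on the diagonal, $1$ above it and $-1$ below it. We write $f\red g$ for a reduction that multiplies size by $N^{O(1)}$ and adds $O(1)$ to depth (Definition~\ref{def:red}).

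\begin{theorem}\label{thm:depth}
Let $\lambda$ be any partition with at most $n$ parts, and let $\rho=\rho(S)$. Then $s_\lambda(x_1,\ldots,x_n)\red\Det_\rho$. Moreover, $K_k\red s_\lambda(x_1,\ldots,x_n)$ whenever $k\ge2$ and $\rho\ge k^C$.
\end{theorem}

\begin{corollary}\label{cor:families}
Consider a family of Schur polynomials indexed by $t$, with $N\le t^{O(1)}$.
\begin{enumerate}
\item If $r(S)\ge t^{\Omega(1)}$, the family is $\mathrm{VBP}$-complete. It has formulas of polynomial size only if all of $\mathrm{VBP}$ does.
\item If $\rho(S)\ge t^{\Omega(1)}$, the family has no constant-depth circuits of polynomial size.
\item If $\rho(S)\le(\log t)^{O(1)}$, the family has constant-depth formulas of polynomial size.
\end{enumerate}
\end{corollary}

Two limitations should be stated. First, the constant $C$ is large, so on the partitions \eqref{eq:old} we recover the theorem of \cite{CKLMSS} only with $\ell^{1/C}$ in place of $\ell$. This does not affect $\mathrm{VBP}$-completeness. Second, we do not determine the unrestricted formula complexity when $r$ is small and $\rho$ is large. That range includes the generic Toeplitz determinant (Section~\ref{sec:open}).

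The proofs have two parts, which we now describe.

\paragraph*{Generic points in place of special points.}
The method of \cite{CKLMSS} is to take a Taylor expansion at a common zero of the entries of the Jacobi--Trudi matrix. We keep the Taylor expansion, but in general no such zero is available, so we expand at a \emph{generic} point. If enough Taylor coefficients are algebraically independent, we can give them any values we like by interpolating along a line, as in the random self-reductions of \cite{BF,Lip}. If they are dependent, we compare degrees in the dependence, in the manner of the tropical independence arguments of Jensen and Payne~\cite{JP}. This gives the following.

\begin{lemma}[Main Technical Lemma (informal)]
Either $\Det_k\red V_S$, or some $n/k^{10}$ consecutive elements of $S$ are an interleaving of $k^{O(1)}$ arithmetic progressions.
\end{lemma}

The formal statement is Lemma~\ref{lem:braid}.

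\paragraph*{From one structured piece to the whole set.}
A long structured piece is equidistributed modulo most primes $q$. We evaluate at cosets of the $q$-th roots of unity, a device that goes back to Littlewood~\cite{Lit}. This folds the rest of $S$ into a short pattern at the end of the piece, and exposes a minor of a generic Toeplitz matrix. We show that this minor is as hard as the determinant unless the pattern is nearly invariant under a shift. A good choice of $q$ then lifts the invariance from $\Z/q\Z$ back to $\Z$.

\paragraph*{Other related work.}
Bl\"aser and Jindal~\cite{BJ} showed that rewriting a symmetric polynomial in the elementary basis preserves small circuits. Bhattacharjee et al.~\cite{BKRRSS} extended this to formulas and to constant depth. For Schur polynomials, these results reduce the question to the hardness of a Jacobi--Trudi determinant, whose entries repeat in general.

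Ferman~\cite{Fer} proved that the continuant and the Hankel determinant have no small constant-depth circuits, building on \cite{BIZ,LST}. He reports that Andrews and Wigderson obtained his main result independently. With \cite{CKLMSS}, the Hankel bound already gives Corollary~\ref{cor:families}(2) for square partitions in enough variables. Our Lemma~\ref{lem:cont} extends his degeneration from Hankel determinants to arbitrary Toeplitz minors.

For \emph{monomial} symmetric polynomials, Bl\"aser, Curticapean, Dutta and Jindal~\cite{BCDJ} turned the hard family of \cite{CLS} into an almost complete dichotomy, when the number of variables is at least the degree. Our results are a counterpart for Schur polynomials, without a condition on the number of variables. The parameter $r$ is modelled on the displacement rank of structured matrices~\cite{KKM}.

\paragraph*{Organization of the paper.}
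Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:vand} develops basic operations on generalized Vandermonde determinants and proves the upper bound. The lower bounds are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists open problems.

\section{Notations and Preliminaries}\label{sec:prelim}
Logarithms are to base $2$, and $\mu_q$ is the set of $q$-th roots of unity. We write $\C^S$ for the span of the monomials $y^a$ with $a\in S$, and $S(z)=\sum_{a\in S}z^a$. A \emph{window} of $S$ is the intersection of $S$ with an interval. All constants hidden in $O(\cdot)$ are absolute.

\subsection{Models of computation}
Formulas and circuits have sum and product gates of unbounded fan-in, and may use arbitrary complex constants. A polynomial is \emph{simple} if it has a formula of size $N^{O(1)}$ and depth $O(1)$.

\begin{definition}\label{def:red}
We write $f\red g$ if $f=\sum_j h_j\cdot g(\varphi_j)$, where the sum has $N^{O(1)}$ terms, and the $h_j$ and the coordinates of the maps $\varphi_j$ are simple.
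\end{definition}

If $f\red g$, a formula or circuit of size $s$ and depth $\Delta$ for $g$ gives one of size $sN^{O(1)}$ and depth $\Delta+O(1)$ for $f$. A bounded number of reductions can be composed, and we never compose more than that. Clearly $V_S\red s_\lambda$.

We use three known results. The elementary symmetric polynomials are simple (Ben-Or; see \cite{SW}). The next fact follows by recursively cutting the branching program of \cite{MV} into blocks.

\begin{fact}\label{fact:det}
For each fixed $\Delta$, $\Det_k$ has a formula of depth $O(\Delta)$ and size $k^{O(\Delta k^{1/\Delta})}$.
\end{fact}

\begin{theorem}[{\cite[Section 3]{Fer}}]\label{thm:fer}
The family $(K_k)_{k\ge1}$ has no constant-depth circuits of polynomial size over $\C$.
\end{theorem}

\subsection{Interpolation and Division elimination}
\begin{lemma}\label{lem:interp}
Let $g$ have degree $N^{O(1)}$.
\begin{enumerate}
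\item Give the variables integer weights between $0$ and $N^{O(1)}$. Then every weighted homogeneous component of $g$ reduces to $g$.
\item Let $f=h\cdot g(\varphi)$ be a polynomial of degree $N^{O(1)}$, where $h$ and the coordinates of $\varphi$ are quotients of simple polynomials. Then $f\red g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), multiply each variable of weight $w$ by $\varepsilon^w$ and interpolate in $\varepsilon$. Part (2) is Strassen's argument~\cite{Str}. Move the origin to a point where no denominator vanishes, and replace each reciprocal by its geometric series truncated at order $\deg f$. Then keep the components of degree at most $\deg f$ by interpolation.
\end{proof}

\begin{observation}\label{obs:tight}
Suppose all monomials in entry $(i,j)$ of a square matrix have weight at most $\alpha_i+\beta_j$. Keep in each entry only the part of weight exactly $\alpha_i+\beta_j$. The determinant of the new matrix is the component of weight $\sum\alpha_i+\sum\beta_j$ of the old determinant.
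\end{observation}

\subsection{Three useful facts}
\begin{fact}[Descartes]\label{fact:desc}
A non-zero real polynomial with at most $t$ terms has at most $t-1$ positive roots, counted with multiplicity. In particular, $V_S$ is non-zero at distinct positive reals.
\end{fact}

\begin{fact}\label{fact:prime}
Given $Q\ge2$ and $M\ge1$ non-zero integers of absolute value $N^{O(1)}$, there is a prime $q$ with $Q<q\le(MQ\log N)^{O(1)}$ that divides none of them.
\end{fact}
Indeed, each of the integers has $O(\log N)$ prime factors, and the $t$-th prime is $O(t^2)$. The last fact is immediate from the definition of $r_D$.

\begin{fact}\label{fact:r}
We have $r_D(A\cup B)\le r_D(A)+r_D(B)$ and $r_{jD}(A)\le j\,r_D(A)$. Passing to a window does not increase $r_D$, and adding or removing one element increases it by at most $1$. The polynomial $(1-z^D)A(z)$ has exactly $2r_D(A)$ terms. If $r_D(A)\le R<|A|$, then two of the $R+1$ smallest elements of $A$ differ by $D$.
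\end{fact}

\section{Generalized Vandermonde determinants}\label{sec:vand}
\subsection{Deleting exponents}
\begin{lemma}\label{lem:delete}
Suppose every residue class modulo $q$ contains at least $j$ elements of $S$. Let $S^*$ be obtained by deleting the $j$ largest elements of each class. Then $V_{S^*}\red V_S$.
\end{lemma}
\begin{proof}
Set $jq$ of the variables to the points $X=\{\omega\zeta:\omega\in[j],\zeta\in\mu_q\}$, and call the others $Z$. By Laplace expansion, $V_S=\sum_A\pm V_A(X)V_{S\setminus A}(Z)$, summed over $A\subseteq S$ of size $jq$.

For each $\omega$, replace the rows indexed by $(\omega,\zeta)$ with the rows
\begin{equation}\label{eq:fourier}
\mathrm{row}[\omega,c]=\frac1q\sum_{\zeta\in\mu_q}\zeta^{-c}\,\mathrm{row}(\omega,\zeta)\qquad(c\in\Z/q\Z).
\end{equation}
In column $a$, this row has entry $\omega^a$ if $a\equiv c$, and $0$ otherwise. By Fact~\ref{fact:desc}, $V_A(X)\ne0$ exactly when $A$ has $j$ elements in every class. Among these sets, $S\setminus S^*$ alone has the largest sum. So the lowest homogeneous component in $Z$ is a non-zero multiple of $V_{S^*}(Z)$.
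\end{proof}

\begin{corollary}\label{cor:window}
If $S'$ is a window of $S$, or is the reflection $\max S-S$, then $V_{S'}\red V_S$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:delete} with $q=1$ removes the largest elements. Taking the highest component in its proof removes the smallest ones instead. The reflection has determinant $\pm\prod_ix_i^{\max S}\cdot V_S(1/x_1,\ldots,1/x_n)$, so Lemma~\ref{lem:interp}(2) applies.
\end{proof}

\subsection{Braids}
\begin{definition}
A set $W=\{w_1<w_2<\cdots\}$ with $|W|\ge 2p$ is a \emph{braid with $p$ strands} if each \emph{strand} $w_i,w_{i+p},w_{i+2p},\ldots$ $(i\in[p])$ is an arithmetic progression. It has \emph{period} $d$ if all strands have difference $d$. A \emph{$w$-trimming} of $W$ is a set obtained by removing some of its $w$ largest elements. The removed elements are called \emph{holes}.
\end{definition}

If a prime $q$ divides none of the differences of the strands, then any $pq$ consecutive elements of $W$ contain exactly $p$ elements of each class modulo $q$. If $W$ has period $d$, then its consecutive elements differ by at most $d$, and $r_{md}(W)\le mp$.

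\begin{observation}\label{obs:multiple}
Let $W$ be a braid with $p$ strands and period $d$. If $T\subseteq W$ and $|T|>p\cdot r_D(T)$, then $d$ divides $jD$ for some $j\in[p]$.
\end{observation}
\begin{proof}
$T$ contains a progression of difference $D$ with $p+1$ terms, and two of these lie in one strand.
\end{proof}

The next lemma folds everything above a braid into its top end.

\begin{lemma}\label{lem:fold}
Let $W$ be a braid with $p$ strands and period $d$ that consists of the smallest elements of a set $S'$. Suppose $r_\Lambda(S')\le R$, and let $q\nmid d\Lambda$ be a prime with $|W|\ge pRq$. Then there are a $pRq$-trimming $S^*$ of $W$ and an integer $j\ge0$ such that $V_{S^*}\red V_{S'}$ and
\[
S'(z)\equiv S^*(z)+j\,(1+z+\cdots+z^{q-1})\pmod{z^q-1}.
\]
\end{lemma}
\begin{proof}
The set $S'\setminus W$ is a union of at most $R$ disjoint progressions of difference $\Lambda$. So the numbers of its elements in any two classes modulo $q$ differ by at most $R$. Let $j$ be the largest of these numbers, and apply Lemma~\ref{lem:delete}. This deletes all of $S'\setminus W$, and at most the $R$ largest elements of $W$ in each class.
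\end{proof}

\subsection{Easy and hard exponent sets}
\begin{lemma}\label{lem:upper}
$s_\lambda(x_1,\ldots,x_n)\red\Det_{\rho(S)}$, where $\Det_0=1$.
\end{lemma}
\begin{proof}
We may assume $n\ge2$. An optimal progression $P=\{c,c+d,\ldots\}$ meets $S$ at least twice, so $|c|,d\le N^{O(1)}$. At $y=x_1,\ldots,x_n$, the monomial $y^t$ agrees with
\[
\sum_{i}x_i^{t}\,(y/x_i)^c\prod_{j\ne i}\frac{y^d-x_j^d}{x_i^d-x_j^d}\;=:\;\sum_{b\in P}c_{b,t}\,y^b .
\]
Hence $V_S=\pm V_P\cdot\det(c_{b,t})_{b\in P\setminus S,\,t\in S\setminus P}$, where $V_P=\pm\prod_ix_i^c\prod_{i<j}(x_i^d-x_j^d)$. Each $c_{b,t}$ is a quotient of simple polynomials, because the elementary symmetric polynomials are simple. Now apply Lemma~\ref{lem:interp}(2).
\end{proof}

\begin{observation}\label{obs:examples}
\leavevmode
\begin{enumerate}
\item If $\lambda$ has $\ell$ non-zero parts, satisfies the first two conditions of \eqref{eq:old}, and $n\ge2\ell$, then $r(S)\ge\ell$.
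\item If $\lambda_i-\lambda_{i+1}$ takes $g$ distinct values for $1\le i<n$, then $r(S)\ge g/3$.
\item All but a $2^{-\Omega(n)}$ fraction of the partitions in the $n\times n$ box have $r(S)=\Omega(n/\log n)$.
\end{enumerate}
\end{observation}
\begin{proof}
Fix $D$, and split $S$ into $R=r_D(S)$ progressions of difference $D$.

(1) If $D<\ell$, each of the $\ell$ largest elements starts a progression. If $D\ge\ell$, each of $0,\ldots,\ell-1$ does.

(2) For each gap length in $S$, take the lowest pair $a<a'$ of consecutive elements with that gap. Then $a-D,a'-D$ are not consecutive elements of $S$. So $a$ or $a'$ starts a progression, or some progression ends strictly between $a-D$ and $a'-D$. At most $3R$ pairs have this property.

(3) These partitions correspond to the $\binom{2n}{n}$ subsets of $[0,2n)$ of size $n$. A set with $r(S)\le R<n$ is determined by some $D<2n$ and the endpoints of its progressions. So there are at most $2n(2n+1)^{2R}$ such sets.
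\end{proof}

\section{Proofs of main results}\label{sec:proofs}
If $k\le\log N$, then $\Det_k$ and $K_k$ are simple by Fact~\ref{fact:det}, and they reduce to any non-zero polynomial. Also, $r(S)$ and $\rho(S)$ are at most $n$. So throughout this section we assume
\begin{equation}\label{eq:standing}
k>\log N,\qquad k\ge2,\qquad n\ge k^C .
\end{equation}
No exponent hidden in $k^{O(1)}$ or $N^{O(1)}$ depends on $C$. Hence we may fix $C$ last, so large that $n/k^{10}$ exceeds every quantity $k^{O(1)}$ that appears. All primes are chosen by Fact~\ref{fact:prime}. We call a set $S'$ \emph{hard} if $\Det_k\red V_{S'}$.

\subsection{Finding a braid}
\begin{lemma}\label{lem:braid}
Either $S$ is hard, or $S$ has a window of size at least $n/k^{10}$ that is a braid with $p\le2k^5$ strands.
\end{lemma}
\begin{proof}
Write $S=\{a_1<\cdots<a_n\}$, and put
\[
e=k^2,\qquad \kappa=k^3,\qquad H=e+\kappa,\qquad m=n-e .
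\]
Let $\vy=(y_1,\ldots,y_m)$ be indeterminates. Let $J$ be the list of the $H$ functionals $f\mapsto f^{(\nu)}(i)/\nu!$, for $i\in[e]$ and $0\le\nu\le k$.

By Fact~\ref{fact:desc}, $V_S(\vy,1,\ldots,e)\neq0$. So the polynomials with exponents in $S$ and coefficients in $\C(\vy)$ that vanish at $y_1,\ldots,y_m$ have a basis $g_1,\ldots,g_e$ with $g_j(i)=\delta_{ij}$ for $i\in[e]$. Consider the $e\kappa$ rational functions
\[
\Psi_{i,\nu,j}=g_j^{(\nu)}(i)/\nu!\in\C(\vy)\qquad(i,j\in[e],\ \nu\in[k]).
\]

We need two families of determinants.
\begin{itemize}
\item For $j\in[e]$, let $f_j(y)=V_{\{a_j,\ldots,a_{j+m}\}}(y,y_1,\ldots,y_m)$. This lies in the span of $g_1,\ldots,g_e$.
\item For $l\in[\kappa]$, take the $n+1$ functionals consisting of $J$ and the evaluations at $y_l,\ldots,y_{l+m-\kappa}$, and apply them to the monomials of $\C^S$. The signed maximal minors of the resulting $(n+1)\times n$ matrix give a linear relation among the functionals. Let $u_l(i)$ be the coefficient of the evaluation at $y_i$ in it, with $u_l(i)=0$ if $y_i$ is not used.
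\end{itemize}
Define $v_{j,l}\in\C(\vy)^m$ by $v_{j,l}(i)=u_l(i)\,y_if_j'(y_i)$. We state two claims, finish the proof using them, and prove them afterwards.

\begin{claim}\label{cl:indep}
If the $\Psi_{i,\nu,j}$ are algebraically independent, then $S$ is hard.
\end{claim}
\begin{claim}\label{cl:dep}
If the $\Psi_{i,\nu,j}$ are algebraically dependent, then the $e\kappa$ vectors $v_{j,l}$ are linearly dependent over $\C(\vy)$.
\end{claim}

We may therefore assume that $\sum_{j,l}c_{j,l}v_{j,l}=0$, with $c_{j,l}\in\C(\vy)$ not all zero. Give $y_t$ the weight $\theta_t$, where $0<\theta_1<\cdots<\theta_m$ are linearly independent over $\mathbb{Q}$. Let $\deg$ be the resulting weighted degree on $\C(\vy)$.

Fix $i$ with $\kappa\le i\le m-\kappa$. Both $y_if_j'(y_i)$ and $u_l(i)$ are determinants. In each, the rearrangement inequality shows that the unique heaviest monomial comes from assigning the exponents to the rows in increasing order of weight. Its coefficient is non-zero. For $y_if_j'(y_i)$, two rows involve $y_i$, and the coefficient is $\pm(a_{i+j}-a_{i+j-1})$. For $u_l(i)$, it is up to sign the determinant of $J$ on $y^{a_1},\ldots,y^{a_H}$, which is non-zero by Fact~\ref{fact:desc}. Thus
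\begin{align*}
\deg\big(y_if_j'(y_i)\big)&=\sum_{t\le i}\theta_ta_{j+t-1}+\sum_{t\ge i}\theta_ta_{j+t},\\
\deg u_l(i)&=\sum_{l\le t<i}\theta_ta_{H+1+t-l}+\sum_{i<t\le l+m-\kappa}\theta_ta_{H+t-l}.
\end{align*}
Writing $\ell=H+1-l\in[e+1,H]$, we get
\begin{equation}\label{eq:rate}
\deg v_{j,l}(i+1)-\deg v_{j,l}(i)=(\theta_{i+1}-\theta_i)(a_{i+j}-a_{i+\ell})\qquad(\kappa\le i<m-\kappa).
\end{equation}

For each $i\in[\kappa,m-\kappa]$, two of the non-zero terms $c_{j,l}v_{j,l}(i)$ have the same degree, since the terms sum to zero. There are at least $n/2$ values of $i$, and at most $k^{10}/2$ pairs of terms. So one pair $(j,l)\ne(j',l')$ has equal degrees at two positions $i_1<i_2$ with $i_2-i_1\ge n/k^{10}-1$. The numbers $\theta_{i+1}-\theta_i$ are linearly independent over $\mathbb{Q}$, so \eqref{eq:rate} gives $a_{i+j}-a_{i+\ell}=a_{i+j'}-a_{i+\ell'}$ for all $i_1\le i<i_2$. As the $a_i$ increase, we may assume that $\alpha=j'-j$ and $\beta=\ell'-\ell$ are both positive. Then
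\begin{equation}\label{eq:rec}
a_{i+j+\alpha}-a_{i+j}=a_{i+\ell+\beta}-a_{i+\ell}\qquad(i_1\le i<i_2).
\end{equation}

Suppose $\alpha\ne\beta$. Sum \eqref{eq:rec} over $x\le i<x'$, where $i_1\le x$ and $x+H<x'\le i_2$. The two sides telescope to sums of $\alpha$ and $\beta$ terms, and every term lies between $a_{x'}-a_{x+H}$ and $a_{x'+H}-a_x$. Since $\alpha,\beta\le H$, it follows that
\[
a_{x'+H}-a_x\ge(1+1/H)(a_{x'}-a_{x+H}).
\]
So widening an interval of indices by $H$ on each side multiplies its span by at least $1+1/H$. Starting in the middle of $[i_1,i_2]$, we can do this at least $(i_2-i_1)/2H-2$ times. All spans are less than $N$, so $i_2-i_1=O(H^2\log N)=k^{O(1)}$. This contradicts \eqref{eq:standing}.

Hence $\alpha=\beta$. Now \eqref{eq:rec} says that a window of size at least $n/k^{10}$ satisfies the linear recurrence with characteristic polynomial $(X^\alpha-1)(X^{\ell-j}-1)$. This polynomial divides $(X^p-1)^2$ for $p=\alpha(\ell-j)\le eH\le 2k^5$. So $a_{x+2p}-2a_{x+p}+a_x=0$ throughout the window, which is therefore a braid with $p$ strands.
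\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:indep}]
At any point $\vy\in\C^m$ with $V_S(\vy,1,\ldots,e)\ne0$, a change of basis in $\C^S$ gives
\[
\frac{V_S(\vy,1+t_1,\ldots,e+t_e)}{V_S(\vy,1,\ldots,e)}=\det\big(g_j(i+t_i)\big)_{i,j\in[e]}.
\]
The component of degree $k$ in $\mathbf t$ of the right side is $Q(\mathbf t;\Psi(\vy))$, where $Q(\mathbf t;\psi)$ denotes the component of degree $k$ in $\mathbf t$ of
\[
\det\Big(\delta_{ij}+\sum_{\nu=1}^k\psi_{i,\nu,j}\,t_i^\nu\Big)_{i,j\in[e]}.
\]
So $Q(\mathbf t;\psi)\red V_S$ for every $\psi$ in the image of $\Psi$. By algebraic independence and Chevalley's theorem, this image contains a non-empty Zariski-open set $U\subseteq\C^{e\kappa}$.

Let $\psi^*\in\C^{e\kappa}$ be arbitrary. A line through $\psi^*$ and another point of $U$ has all but finitely many of its points in $U$. Since $Q$ has degree at most $k$ in $\psi$, the polynomial $Q(\mathbf t;\psi^*)$ is a linear combination of $k+1$ polynomials $Q(\mathbf t;\psi)$ with $\psi\in U$. Hence $Q(\mathbf t;\psi^*)\red V_S$.

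Identify $[e]$ with $[k]\times[k]$. Let $A$ and $B$ be the $e\times k$ and $k\times e$ matrices with $A_{(b,c),c'}=\delta_{cc'}$ and $B_{b',(b,c)}=\delta_{bb'}$. Choose $\psi^*_{i,1,j}=(AB)_{ij}$, and $\psi^*_{i,\nu,j}=0$ for $\nu\ge2$. The determinant above becomes
\[
\det\big(I_e+\mathrm{diag}(\mathbf t)AB\big)=\det\big(I_k+B\,\mathrm{diag}(\mathbf t)A\big)=\det\big(I_k+(t_{(b,c)})_{b,c\in[k]}\big).
\]
Its component of degree $k$ is $\Det_k$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:dep}]
By the Jacobian criterion, the gradients of the $\Psi$'s span a space $G\subseteq\C(\vy)^m$ of dimension less than $e\kappa$. Let $\partial_i$ differentiate coefficients with respect to $y_i$. Differentiating the identities $g_j(y_{i'})=0$ gives $(\partial_ig_j)(y_{i'})=-\delta_{ii'}\,g_j'(y_i)$.

By the definition of $u_l$, there are $c_\phi\in\C(\vy)$ such that $\sum_{i'}u_l(i')f(y_{i'})=\sum_{\phi\in J}c_\phi\,\phi(f)$ for every $f$ with exponents in $S$. Taking $f=\partial_ig_j$ gives
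\[
-u_l(i)\,g_j'(y_i)=\sum_{\phi\in J}c_\phi\,\partial_i\big(\phi(g_j)\big).
\]
Each $\phi(g_j)$ is either a constant or one of the $\Psi$'s. So the vector $(u_l(i)g_j'(y_i))_i$ lies in $G$. By linearity, so do the $e\kappa$ vectors $(u_l(i)f_j'(y_i))_i$, which are therefore dependent. Multiplying coordinate $i$ by $y_i$ preserves the dependence.
\end{proof}

\subsection{Toeplitz minors}
Let $B$ and $T$ be sets of integers with $|B|\le|T|$ and $\max B<\min T$, and let $\gamma_t$ $(t\in T)$ be non-zero constants. Let $\Theta_{B,T}$ be the determinant of the square matrix with rows
\[
(\gamma_t\,\xi_{t-b})_{t\in T}\quad(b\in B)\qquad\text{and}\qquad(y_i^{\,t})_{t\in T}\quad(1\le i\le|T|-|B|),
\]
where the $\xi_\sigma$ and $y_i$ are variables. The values of the $\gamma_t$ will not matter.

In this subsection, $W$ is a braid with $p\le2k^5$ strands, and $S^*$ is a $w$-trimming of $W$. We assume $|W|\ge(wk)^{c_0}$, for a large enough absolute constant $c_0$.

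\begin{lemma}\label{lem:toeplitz}
Let $B$ consist of the $h\ge1$ smallest holes. Let $T$ consist of the first $h'\ge h$ elements of $S^*$ above $\max B$. Then $\Theta_{B,T}\red V_{S^*}$ for some non-zero constants $\gamma_t$.
\end{lemma}
\begin{proof}
Choose a prime $w<q\le(wk)^{O(1)}$ that divides no difference of a strand, and no non-zero number $x_1-x_2-x_3+x_4$ with all $x_i\in B\cup T$. Then the elements of $B\cup T$ are distinct modulo $q$, and so are the elements of the set $T-B$.

Let $W_0$ be the $pq$ consecutive elements of $W$ that end at $\max B$. It contains $B$, and it has $p$ elements in each class modulo $q$. The set $(W_0\setminus B)\cup T$ is a window of $S^*$, so by Corollary~\ref{cor:window} we may work with its determinant. We keep $|T|-h$ variables $y_i$. We index the other $pq$ variables by $(\omega,\zeta)\in[p]\times\mu_q$, and substitute
\[
x_{1,\zeta}=\zeta\Big(1+\sum_{\sigma\in T-B}\xi_\sigma\zeta^{-\sigma}\Big),\qquad x_{\omega,\zeta}=\omega\zeta\quad(\omega\ge2).
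\]

\emph{Column operations.} Let $t\in T$. The $p$ elements $a\in W_0$ with $a\equiv t$ lie outside $B$. By Fact~\ref{fact:desc}, there is a real polynomial $f_t(y)=y^t-\sum_a\alpha_ay^a$, summed over these $a$, that vanishes at $1,\ldots,p$. By the same fact, $\gamma_t:=f_t'(1)\ne0$. Note that $f_t(\zeta y)=\zeta^tf_t(y)$ for $\zeta\in\mu_q$. Replace the column of $y^t$ by that of $f_t$.

\emph{Row operations.} Apply \eqref{eq:fourier}. At $\xi=0$, the rows $[\omega,c]$ vanish in the columns $f_t$, and they form one block for each class $c$ in the columns $W_0\setminus B$. This block is an invertible $p\times p$ matrix unless $c$ is the class of some $b\in B$. In that case it has $p-1$ columns, and its rows with $\omega\ge2$ form an invertible matrix. So we can add constant multiples of those rows to row $[1,b]$, to make it vanish identically at $\xi=0$.

The rows with $\omega\ge2$ do not involve $\xi$. Hence the linear part in $\xi$ of row $[1,b]$ in column $f_t$ is
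\[
\frac1q\sum_{\zeta\in\mu_q}\zeta^{t-b}f_t'(1)\sum_\sigma\xi_\sigma\zeta^{-\sigma}=\gamma_t\,\xi_{t-b}.
\]
The component of degree $h$ in $\xi$ of the determinant is obtained by taking linear parts in the $h$ rows $[1,b]$, and setting $\xi=0$ in the other rows. The resulting matrix is block triangular. So this component is a non-zero multiple of the determinant with rows $(\gamma_t\xi_{t-b})_{t\in T}$ and $(f_t(y_i))_{t\in T}$.

Finally, give $\xi_\sigma$ weight $\sigma$ and each $y_i$ weight $1$. The leading term of $f_t$ is $y^t$. By Observation~\ref{obs:tight}, the component of weight $\sum_{t\in T}t-\sum_{b\in B}b$ is $\Theta_{B,T}$.
\end{proof}

The next proof uses a general position argument of a classical kind: a rank that does not drop when a generic point is added cannot depend on any of the points. Results in a similar spirit appear in~\cite{BDG}.

\begin{lemma}\label{lem:free}
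Let $|B|=k$ and $|T|>2k^2$. Either $\Det_k\red\Theta_{B,T}$, or $r_D(T)\le2k^2$ for some $D>0$ that is a difference of two elements of $B$.
\end{lemma}
\begin{proof}
Put $m=|T|-k$. For $\sigma\in\Z$, let $C_\sigma$ be the space of vectors $v=(v_b)_{b\in B}$ such that
\[
v_b=0\ \text{ whenever }b+\sigma\notin T,\qquad\text{and}\qquad\sum_{b:\,b+\sigma\in T}\gamma_{b+\sigma}v_b=0 .
\]
No vector in $C_\sigma$ has exactly one non-zero coordinate. Let $L=\bigoplus_\sigma y^\sigma C_\sigma$, a finite-dimensional space of vectors of Laurent polynomials in $y$. For $0\le j\le m$, let $L_j$ be the subspace of $L\otimes\C(y_1,\ldots,y_j)$ that vanishes at $y=y_1,\ldots,y_j$.

\emph{Case 1: $L_m=0$.} Fix non-zero complex values of $y_1,\ldots,y_m$ such that the rows $(y_i^t)_{t}$ are independent, and no non-zero element of $L$ vanishes at all the $y_i$. Let $f_1,\ldots,f_k$ be a basis of the polynomials in $\C^T$ that vanish at these points. Write $f[t]$ for the coefficient of $y^t$ in $f$. Up to a non-zero constant, $\Theta_{B,T}$ is now the determinant of the $k\times k$ matrix of linear forms
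\[
M_{b,j}=\sum_{t\in T}\gamma_t\,f_j[t]\,\xi_{t-b}.
\]
Suppose $\sum c_{b,j}M_{b,j}=0$, and put $g_b=\sum_jc_{b,j}f_j$. The coefficient of $\xi_\sigma$ gives $\sum_b\gamma_{b+\sigma}\,g_b[b+\sigma]=0$. So the vector $(y^{-b}g_b(y))_{b\in B}$ lies in $L$. It vanishes at all the $y_i$, hence it is zero, and all $c_{b,j}$ are zero. Thus the $k^2$ forms are independent, and a linear substitution turns $\Theta_{B,T}$ into $\Det_k$.

\emph{Case 2: $L_m\ne0$.} Let $F_j$ be the span of $L_j$ over the field $\C(y_1,\ldots,y_m,y)$. We have $F_0\supseteq\cdots\supseteq F_m\ne0$, and all dimensions are at most $k$. So $F_j=F_{j+1}$ for some $j$ with $m-k\le j<m$.

Consider the reduced row echelon basis of this space. Its entries lie in $\C(y_1,\ldots,y_j,y)$, because it is a basis of $F_j$. They are symmetric in $y_1,\ldots,y_{j+1}$, because it is a basis of $F_{j+1}$. So they lie in $\C(y)$. They are also unchanged when $y$ and all the $y_i$ are multiplied by a common scalar, since this preserves $L_j$. So they are constants. Call the basis vectors $v^b$, where $b$ ranges over the set $I\subseteq B$ of pivots. Let $F$ be their span over $\C$, and let $\varphi=|I|\ge1$.

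Let $L'=\bigoplus_\sigma y^\sigma(F\cap C_\sigma)$, and define $L'_i$ in the same way as $L_i$. For $i\le j$ we have $L_j\subseteq L'_i$ after extending scalars. So the values of $L'_i$ at the new indeterminate $y_{i+1}$ span a space of dimension exactly $\varphi$. That is, $\dim L'_i-\dim L'_{i+1}=\varphi$. Therefore
\[
\sum_\sigma\dim(F\cap C_\sigma)=\dim L'\ge j\varphi\ge(|T|-2k)\varphi .
\]
On the other hand, looking at the pivot coordinates shows that
\begin{equation}\label{eq:pivot}
F\cap C_\sigma\subseteq\mathrm{span}\{v^b: b\in I,\ b+\sigma\in T\}.
\end{equation}
The dimensions on the right sum to $|T|\varphi$. So \eqref{eq:pivot} is an equality for all but at most $2k\varphi\le2k^2$ values of $\sigma$.

Fix $b\in I$. Then $v^b\in C_{t-b}$ for all but at most $2k^2$ elements $t\in T$. There is at least one such $t$, so $v^b$ has a second non-zero coordinate $b'$. For each such $t$, the definition of $C_{t-b}$ forces $t+b'-b\in T$. Hence $r_{|b'-b|}(T)\le2k^2$.
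\end{proof}

\begin{lemma}\label{lem:short}
Either $S^*$ is hard, or there are $c\in W$ and $D\ge1$ such that
\begin{enumerate}
\item at most $2k$ holes are less than or equal to $c$,
\item the set $T=S^*\cap(c,\infty)$ satisfies $r_D(T)\le3k^2$, and
\item $D$ is a difference of two elements that are at most $4k^2$ positions apart in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_1<b_2<\cdots$ be the holes. If there are fewer than $2k$ of them, take $c=\max W$. Otherwise put $T_1=S^*\cap(b_k,\infty)$ and $T_2=S^*\cap(b_{2k},\infty)$, and if $|T_2|\le3k^2$, take $c=b_{2k}$. In both situations any gap of $W$ serves as $D$. So assume that $|T_2|>3k^2$ and that $S^*$ is not hard.

Suppose first that $b_{k+1}$ and $b_{2k}$ are more than $4k^2$ positions apart in $W$. Lemmas~\ref{lem:toeplitz} and~\ref{lem:free}, applied to $\{b_1,\ldots,b_k\}$ and $T_1$, give $D$ with $r_D(T_1)\le2k^2$. By Fact~\ref{fact:r}, two of the $2k^2+1$ smallest elements of $T_1$ differ by $D$. These lie among the $4k^2$ elements of $W$ that follow $b_k$, since fewer than $k$ of those are holes. So we can take $c=b_k$.

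Otherwise, apply Lemma~\ref{lem:toeplitz} to $B=\{b_1,\ldots,b_{2k}\}$ and $T_2$. Let $B'=\{b_{k+1},\ldots,b_{2k}\}$, and let $T'$ be $T_2$ without its $k$ largest elements. We claim that $\Theta_{B',T'}\red\Theta_{B,T_2}$.

Put $\beta=b_k+\frac12$ and $\tau=\max T'+\frac12$. Give $\xi_\sigma$ the weight $(\sigma-\tau+\beta)_+$, where $x_+=\max(x,0)$, and give the $y_i$ weight $0$. The entry $(b,t)$ has weight at most $(\beta-b)_++(t-\tau)_+$, with equality exactly when $b<\beta$ and $t>\tau$ both hold or both fail. An entry $y_i^t$ has weight at most $(t-\tau)_+$, with equality exactly when $t<\tau$. So Observation~\ref{obs:tight} extracts the product of $\Theta_{B',T'}$ and a $k\times k$ determinant in variables that do not occur in $\Theta_{B',T'}$. This $k\times k$ determinant is non-zero by induction on its order: its variable of largest index occurs only once, and the cofactor has the same form. Fixing its variables suitably proves the claim.

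Now Lemma~\ref{lem:free} gives a difference $D$ of two elements of $B'$ with $r_D(T_2)\le2k^2+k$. So we can take $c=b_{2k}$.
\end{proof}

\subsection{Formula complexity of Schur polynomials}
We first show that the strands of the braid have a common difference.

\begin{lemma}\label{lem:period}
Let $W$ be a braid with $p\le2k^5$ strands and at least $n/k^{10}$ elements. Either $W$ is hard, or $W$ has a period.
\end{lemma}
\begin{proof}
Suppose two strands have differences $d\ne d'$, and let $M=\lfloor|W|/p\rfloor$. Say the strand of difference $d$ starts first. For $1\le x<M$, the $x$-th term of the other strand exceeds its $x$-th term by an amount strictly between $0$ and $d$. So $(M-2)|d'-d|<d$. If $xd=x'd'$ with $x,x'\ge1$, then $|d'-d|/d=|x-x'|/x'\ge1/x'$. Therefore
\begin{equation}\label{eq:incomm}
xd\ne x'd'\qquad\text{for all }1\le x,x'\le M-2 .
\end{equation}
This statement is symmetric in the two strands.

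Put $G=200p^2k^2$. Choose a prime $G<q\le k^{O(1)}$ that divides no difference of a strand, and none of the numbers $xd-gd'$ and $xd'-gd$ with $1\le x\le5p$ and $|g|\le G$. These numbers are non-zero by \eqref{eq:incomm}. Delete from $W$ the largest element of each class modulo $q$. This gives a $pq$-trimming $S^*$ with exactly $q$ holes, and $V_{S^*}\red V_W$ by Lemma~\ref{lem:delete}.

Assume that $S^*$ is not hard, and take $c$, $D$ and $T$ from Lemma~\ref{lem:short}. At least $q-2k\ge q/2$ elements of $W$ lie above $c$. As $c$ is a hole in the proof of that lemma, $T$ lies among the $pq$ largest elements of $W$.

We show that $T$ contains more than $3k^2$ elements of the strand of difference $d$. Let $\ell=\lfloor q/4p\rfloor\ge q/5p$. Let $I$ be the $\ell$ elements of this strand in positions $p\ell+1,\ldots,2p\ell$ from the top of $W$. Let $I'$ be the $\ell$ elements of the other strand in positions $1,\ldots,p\ell$. All of these lie above $c$. An element of $I$ that is congruent modulo $q$ to an element of $I'$ is not a hole, so it belongs to $T$.

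Divide by $d'$ in $\Z/q\Z$. Then $I'$ becomes an interval of $\ell$ residues, and $I$ becomes $\{c'+\alpha x:0\le x<\ell\}$, where $\alpha=d/d'$ and $c'$ is some residue. By Dirichlet's theorem, $\alpha x_0\equiv g$ for some $1\le x_0\le5p$ and $|g|\le q/5p\le\ell$. By the choice of $q$, we have $|g|>G$. Any $\lceil q/|g|\rceil$ successive steps of size $g$ visit every interval of $\ell$ residues. So every block of $5p\lceil q/|g|\rceil\le10pq/G$ consecutive values of $x$ yields an element of $T$. There are at least $\lfloor \ell G/10pq\rfloor\ge4k^2$ disjoint blocks, as required.

Since $r_D(T)\le3k^2$, two elements of this strand lie in one progression of difference $D$ inside $T$. So $jD=xd$ for some $1\le j\le pq$ and $1\le x\le q$. By symmetry, $j'D=x'd'$ with the same bounds. Then $(j'x)d=(jx')d'$, which contradicts \eqref{eq:incomm} because $pq^2\le M-2$.
\end{proof}

The next lemma lets us pass from $\Z/q\Z$ back to $\Z$.

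\begin{lemma}\label{lem:lift}
Let $F\in\Z[z]$ and $\Lambda,E\ge1$, and let $\Gamma$ be the set of exponents of $(1-z^\Lambda)F$. Let $q>E$ be a prime that divides neither $\Lambda$ nor any non-zero number $g'-g-x\Lambda$ with $g,g'\in\Gamma$ and $0\le x\le E$. If $F\bmod(z^q-1)$ has at most $E$ terms, then $F$ has at most $E$ terms.
\end{lemma}
\begin{proof}
Write $G=(1-z^\Lambda)F$, and let $\bar F,\bar G$ be the reductions, viewed as functions on $\Z/q\Z$. Then $\bar G(a)=\bar F(a)-\bar F(a-\Lambda)$. The elements of $\Gamma$ are distinct modulo $q$, so $G$ and $\bar G$ have the same coefficients.

Split the support of $\bar F$ into maximal runs $a,a+\Lambda,\ldots,a+(x-1)\Lambda$, where $x\le E<q$. The extended runs $a,a+\Lambda,\ldots,a+x\Lambda$ are disjoint and cover the support of $\bar G$. For each run we have $\bar G(a)\ne0$, so some $g\in\Gamma$ is congruent to $a$. Lift the run to $g,g+\Lambda,\ldots$ with the same coefficients, and let $\tilde F$ be the sum of all the lifted runs.

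By the choice of $q$, an element of $\Gamma$ that is congruent to $a+x'\Lambda$ with $0\le x'\le x$ equals $g+x'\Lambda$. Hence $(1-z^\Lambda)\tilde F=G$. So $F=\tilde F$, which has at most $E$ terms.
\end{proof}

We can now prove the structure theorem behind both main results.

\begin{theorem}\label{thm:structure}
Assume \eqref{eq:standing}. Either $S$ is hard, or both of the following hold.
\begin{enumerate}
\item $S$ has a window $W$ of size at least $n/k^{10}$ that is a braid with $p\le2k^5$ strands and some period $d$.
\item $r_{md}(S)\le k^{O(1)}$ for some $m\le k^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $S$ is not hard. The first item follows from Lemma~\ref{lem:braid}, Corollary~\ref{cor:window} and Lemma~\ref{lem:period}. Put
\[
E=9k^2p^2,\qquad S^+=S\cap[\min W,\infty),\qquad S^-=S\cap(-\infty,\max W].
\]

We claim that $r(S^+)\le E$. Suppose not. We have $r(W)\le p$, and adding an element raises $r$ by at most $1$. So some window $S'$ of $S^+$ that begins with $W$ has $r(S')=R:=E+1$. Fix $\Lambda$ with $r_\Lambda(S')=R$, and note that $\Lambda<N$ because $|S'|>R$.

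For $1\le m\le4k^2p$, put $F_m=(1-z^{md})S'(z)$. Then $(1-z^\Lambda)F_m$ has at most $4R$ terms. So there is a prime $q\le k^{O(1)}$, not dividing $d$, that satisfies the conditions on $q$ in Lemma~\ref{lem:lift} for all the $F_m$ at once, with the bound $2E$. Let $S^*$ be the $pRq$-trimming of $W$ given by Lemma~\ref{lem:fold}. Since $V_{S^*}\red V_{S'}\red V_S$, Lemma~\ref{lem:short} provides $c$, $T$ and $D\le4k^2d$ with $r_D(T)\le3k^2$.

If $|T|>3k^2p$, then Observation~\ref{obs:multiple} gives $jD=md$ with $j\le p$ and $m\le4k^2p$. Otherwise take $m=1$. In both cases $r_{md}(T)\le3k^2p$. The rest of $S^*$ is a window of $W$ with at most $2k$ elements removed. So
\[
r_{md}(S^*)\le mp+2k+3k^2p\le E .
\]
By Lemma~\ref{lem:fold}, $F_m\equiv(1-z^{md})S^*(z)\pmod{z^q-1}$, and the right side has at most $2E$ terms. By Lemma~\ref{lem:lift}, $F_m$ has at most $2E$ terms. Thus $r_{md}(S')\le E<R$, a contradiction. This proves the claim.

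Now fix $\Lambda$ with $r_\Lambda(S^+)\le E$. Then $r_\Lambda(W)\le E$, so $\Lambda\le Ed$ by Fact~\ref{fact:r}. By Observation~\ref{obs:multiple}, $j\Lambda=m_+d$ for some $j\le p$ and $m_+\le pE$. Hence $r_{m_+d}(S^+)\le pE$. The same argument for the reflection of $S$ gives $r_{m_-d}(S^-)\le pE$ for some $m_-\le pE$. With $m=m_+m_-$, Fact~\ref{fact:r} gives $r_{md}(S)\le2p^2E^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $C$, the hypothesis $r(S)\ge k^C$ rules out the second item of Theorem~\ref{thm:structure}. So $\Det_k\red V_S\red s_\lambda$, and $\Det_k$ has a formula of size $sN^{O(1)}$ and depth $\Delta+O(1)$. The polynomial $s_\lambda$ depends on all $n$ variables and has degree at least $\lambda_1$. Hence $N\le2s$.
\end{proof}

\subsection{Constant-depth complexity of Schur polynomials}
\begin{lemma}\label{lem:cont}
Let $S^*$ be a trimming as in Lemma~\ref{lem:toeplitz}. If there are at least $k$ holes, and at least $k$ elements of $S^*$ lie above the $k$-th smallest hole, then $K_k\red V_{S^*}$.
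\end{lemma}
\begin{proof}
Lemma~\ref{lem:toeplitz} gives $\Theta_{B,T}\red V_{S^*}$, with $B=\{b_1<\cdots<b_k\}$ and $T=\{t_1>\cdots>t_k\}$. Put $\sigma_i=t_i-b_i$, and give $\xi_\sigma$ the weight $\sum_i|\sigma-\sigma_i|$. We have
\[
|t_l-b_j-\sigma_i|\le|t_l-t_i|+|b_i-b_j|,
\]
with equality unless $i$ lies strictly between $j$ and $l$. Sum over $i$ and apply Observation~\ref{obs:tight}. This keeps exactly the entries $(b_j,t_l)$ with $|j-l|\le1$.

The diagonal variables $\xi_{\sigma_i}$ are distinct. Every other remaining variable has its index strictly between two consecutive $\sigma_i$, and we set it to $1$. Scaling the rows, the columns and the diagonal variables then gives $K_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, assume \eqref{eq:standing} and suppose that $K_k$ does not reduce to $V_S$. We show that $\rho(S)\le3k$. Since $K_k$ is a projection of $\Det_k$, the set $S$ is not hard. Take $W$, $p$, $d$ and $m$ from Theorem~\ref{thm:structure}, and put $\Lambda=md$ and $R=r_\Lambda(S)$.

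\emph{Step 1: $W$ is an arithmetic progression.} Suppose $p\ge2$, and let $Z$ be the set of the $p$ largest elements of $W$. Choose a prime $k<q\le k^{O(1)}$ that divides neither $d$ nor any non-zero number $p(w-w')-xd$ with $w,w'\in Z$ and $|x|\le p^2(k+1)$. Delete from $W$ the largest element of each class modulo $q$, using Lemma~\ref{lem:delete}. The $q$ holes form a complete residue system.

By Lemma~\ref{lem:cont}, the elements of $W$ above the $k$-th hole consist of $q-k$ holes and fewer than $k$ other elements. So the $q$ largest elements of $W$ miss at most $k$ residues. After division by $d$ in $\Z/q\Z$, these elements form $p$ intervals of length at most $\lceil q/p\rceil$, whose upper ends are the points $w/d$ with $w\in Z$. So each cyclic gap $g$ between neighbouring upper ends is at most $\lceil q/p\rceil+k$. The $p$ gaps sum to $q$, and hence $|pg-q|\le p^2(k+1)$.

For neighbours $w,w'\in Z$ with gap $g$, we have $p(w-w')\equiv(pg-q)d\pmod q$. By the choice of $q$, this is an equality of integers. So all differences of elements of $Z$ are multiples of $d/p$. These $p$ elements lie in an interval of length less than $d$, so they are equally spaced. Thus $W$ is a progression of difference $d_0=d/p$, which is also true if $p=1$.

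\emph{Step 2: $S$ is close to this progression.} Let $S^+=S\cap[\min W,\infty)$. Let $P^+$ be the progression with first term $\min W$, difference $d_0$ and $|S^+|$ terms, and put $F=S^+(z)-P^+(z)$. Then $(1-z^\Lambda)F$ has at most $2R+2mp$ terms. Choose a prime $q\le k^{O(1)}$, not dividing $d$, that satisfies the conditions on $q$ in Lemma~\ref{lem:lift} for $F$ with the bound $3k$.

Apply Lemma~\ref{lem:fold} to $S^+$, viewing $W$ as a braid with one strand. This gives $S^*$ and $j$ with $|S^+|=|S^*|+jq$. By Lemma~\ref{lem:cont}, $S^*$ is obtained from an initial segment of $W$ by removing at most $k$ elements and adding fewer than $k$. So its symmetric difference with the first $|S^*|$ terms of $P^+$ has size at most $3k$. The other $jq$ terms of $P^+$ cover every residue exactly $j$ times. Hence $F\bmod(z^q-1)$ has at most $3k$ terms, and by Lemma~\ref{lem:lift} so does $F$. Since $|S^+|=|P^+|$, we get $|S^+\setminus P^+|\le3k/2$.

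By reflection, $S^-=S\cap(-\infty,\max W]$ is equally close to the progression $P^-$ with $|S^-|$ terms and difference $d_0$ that ends at $\max W$. The union $P^+\cup P^-$ is a progression with $n$ terms. So $\rho(S)\le3k<k^C$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Membership in $\mathrm{VBP}$ follows from Lemma~\ref{lem:upper}. Item (1) then follows from the reduction $\Det_k\red s_\lambda$ with $k=t^{\Omega(1)}$, as the determinant is complete for $\mathrm{VBP}$. Item (2) follows from Theorems~\ref{thm:depth} and~\ref{thm:fer}. Item (3) follows from Lemma~\ref{lem:upper} and Fact~\ref{fact:det}, with a large constant $\Delta$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{itemize}
\item What is the formula complexity of $s_\lambda$ when $r(S)$ is small and $\rho(S)$ is large? The square partition $(t,\ldots,t)$ with $t$ parts, in $2t$ variables, has $r=2$ and $\rho\ge t-1$ for $t\ge2$. By the Jacobi--Trudi identity, its Schur polynomial is a $t\times t$ Toeplitz determinant with algebraically independent entries. So a full classification must decide whether the generic Toeplitz determinant is $\mathrm{VBP}$-complete.

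\item Corollary~\ref{cor:families} leaves a gap between polylogarithmic and polynomial $\rho$. By Theorem~\ref{thm:depth}, a lower bound of $\exp(k^{\Omega(1)})$ for $K_k$ at each constant depth would make polylogarithmic $\rho$ the exact threshold.

\item How small can $C$ be? In particular, does $\Det_k$ reduce to $s_\lambda$ already for $k=\Omega(r(S))$?

\item Our proofs use characteristic zero, through Descartes' rule and the Jacobian criterion. What are the correct statements over fields of small characteristic?
\end{itemize}

\end{document}
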